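# The maximum nonlinearity of Boolean functions beyond the Parseval bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinearity of a Boolean function in $n$ variables is at most $\beta_n=2^{n-1}-2^{n/2-1}$. This bound cannot be attained if $n$ is odd or the function is balanced, but in general dimension it had been improved by at most 2. We obtain unbounded improvements in both cases. For even $n$, every balanced function has nonlinearity less than $\beta_n-n/40$, and the maximum for $n=10$ is exactly 492. For large odd $n$, the covering radius of $RM(1,n)$ is at most $\beta_n$ rounded down to a multiple of any fixed power of two. In the other direction, it is at least $\beta_n-2^{n/2-c\sqrt n}$, which gives the Patterson–Wiedemann conjecture with a superpolynomial rate. No proof uses a computer.

## 1. Introduction

We regard Boolean functions as maps $f:\mathbb F_2^n\to\{\pm1\}$. Put $\chi_x(y)=(-1)^{x\cdot y}$. For any real function $F$ on $\mathbb F_2^n$, let $W_F=\sum_xF(x)\chi_x$ be its Walsh transform. The nonlinearity of $f$ is
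$$\mathrm{nl}(f)=2^{n-1}-\tfrac12\|W_f\|_\infty .$$
Its maximum $\rho_n$ is the covering radius of the Reed–Muller code $RM(1,n)$. Let $\rho_n^{\rm bal}$ be the maximum over balanced functions, that is, those with $W_f(0)=0$. Parseval's identity gives
$$\rho_n\le\beta_n:=2^{n-1}-2^{n/2-1}.$$
For even $n$ equality is attained, precisely by the bent functions. The two classical problems are to determine $\rho_n$ for odd $n$ and $\rho_n^{\rm bal}$ for even $n$.

### Previous results

**Odd dimension.** The value $\rho_7=56$ is due to Mykkeltveit [12]. Wang, Lou and Wang [17] recently proved $\rho_9=242$, matching the construction of Kavut and Yücel [8]; see also [7, 10]. The best general upper bound is Hou's $\rho_n\le2\lfloor\beta_n/2\rfloor$ [6].

Patterson and Wiedemann [13] conjectured that $\beta_n-\rho_n=o(2^{n/2})$. Schmidt [14] proved this using Gauss sums and discrepancy theory. He states no rate, and his estimate for $\beta_n-\rho_n$ is at best of order $2^{n/2}\sqrt{(\log n)/n}$.

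**Balanced functions.** For even $n\ge4$, the best general bound is $\rho_n^{\rm bal}\le\beta_n-2$ [15]. Dobbertin [5] proved
$$\rho_{2m}^{\rm bal}\ge2^{2m-1}-2^m+\rho_m^{\rm bal}\tag{1}$$
and conjectured equality. Lou, Xu and Wang [11] recently proved $\rho_8^{\rm bal}=116$. They ask whether $\rho_{10}^{\rm bal}=494$, and whether $\rho_n^{\rm bal}\le\beta_n-4$ for all even $n\ge8$ (their Open Problems 3 and 4).

A related measure is the sum-of-squares indicator of Zhang and Zheng [18],
$$\sigma(f)=\sum_h\Big(\sum_xf(x)f(x+h)\Big)^2 .$$
The classical lower bound for balanced $f$ is $\sigma(f)\ge2^{2n}+2^{n+3}$ [16].

### New results

**Theorem 1.** *Let $n\ge2$ be even.*

**(a)** *If $f$ differs from every bent function in more than $2^{n/2}/9$ places, then $\mathrm{nl}(f)<\beta_n-n/40$. In particular,*
$$\rho_n^{\rm bal}<\beta_n-n/40 .$$

**(b)** *If $n\ge10$, then $\rho_n^{\rm bal}\le\beta_n-4$. In particular, $\rho_{10}^{\rm bal}=492$.*

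**(c)** *The minimum of $\sigma(f)-2^{2n}$ over balanced $f$ lies between $\frac49\,2^{3n/2}$ and $6\cdot2^{3n/2}$.*

Part (b) answers both questions from [11] and proves Dobbertin's conjecture for $n=10$. In (c) the lower bound is new, and it determines the order of magnitude.

**Theorem 2.** *For every $s\ge1$ and all sufficiently large odd $n$,*
$$\rho_n\le2^s\lfloor\beta_n/2^s\rfloor .$$
*Consequently $\limsup_{n\to\infty}(\beta_n-\rho_n)=\infty$.*

**Theorem 3.** *There is $c>0$ such that, for all sufficiently large odd $n$,*
$$\rho_n\ge\rho_n^{\rm bal}\ge\beta_n-2^{\,n/2-c\sqrt n}.$$

These results do not close either problem. Dobbertin's conjecture predicts a gap of order $2^{n/4}$ in Theorem 1(a). Theorem 2 gives no explicit threshold for $n$, and it does not show that $\beta_n-\rho_n\to\infty$ along all odd $n$.

### Notation

The symbol $\mathbb E$ denotes a uniform average, and $\hat u(x)=\mathbb E\,u\chi_x$. Thus $\mathbb E\,W_F^2=\sum_xF(x)^2$. Write $\Delta_h\Phi(y)=\Phi(y+h)-\Phi(y)$.

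Let $\mathcal R_n$ be the set of functions $W_e$ with $e:\mathbb F_2^n\to\mathbb Z$. This class is preserved by affine substitutions and by the operators $\frac12\Delta_h$. Expanding $\chi_x(y)=\prod_i(1-2x_iy_i)$ gives the integer multilinear expansion
$$W_e(y)=\sum_{I\subseteq\{1,\dots,n\}}(-2)^{|I|}\Big(\sum_{x:\ x_i=1\ \forall i\in I}e(x)\Big)\prod_{i\in I}y_i .\tag{2}$$

## 2. A rounding lemma, and Theorem 1(a) and (c)

**Lemma 4.** *Let $R=2^r\ge2$. Suppose that $u:\mathbb F_2^n\to\mathbb Z$ is pointwise congruent modulo $R$ to an element of $\mathcal R_n$, and that $|u|\le R/2$. If $\mathbb E u^2\le R/9$, then $u\in\mathcal R_n$ and $|u|\le R/9$.*

*Proof.* Put $\tau=\mathbb Eu^2$ and suppose $\tau>0$. Choose $y,h_1,\dots,h_r\in\mathbb F_2^n$ and $a\in\mathbb F_2^r$ independently and uniformly. Set
$$Z=\frac1R\sum_{t\in\mathbb F_2^r}\chi_a(t)\,u\Big(y+\sum_it_ih_i\Big).$$
If $u$ is replaced by a character, the sum is $0$ or $\pm R$. The congruence hypothesis therefore implies that $Z$ is an integer.

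Any three distinct values of $t$ give independent uniform points of $\mathbb F_2^n$. Hence $\mathbb EZ^2=\tau/R$. In $\mathbb EZ^4$, only quadruples with $t^{(1)}+\dots+t^{(4)}=0$ survive the average over $a$. Such a quadruple is constant, or consists of two distinct pairs, or has four distinct entries. Thus
$$R^4\,\mathbb EZ^4=R\,\mathbb Eu^4+3R(R-1)\tau^2+R(R-1)(R-2)\sum_x\hat u(x)^4 .$$
Since $Z^2\le Z^4$ and $u^4\le R^2u^2/4$, we get
$$\tau\le\frac\tau4+\frac{3\tau^2}R+\tau\max_x\hat u(x)^2 .$$
So some $x$ has $\hat u(x)^2\ge5/12>(5/8)^2$. For the appropriate sign,
$$\mathbb E(u\mp\chi_x)^2=\tau-2|\hat u(x)|+1<\tau-\tfrac14 .$$

Replace $u$ by a least absolute residue of $u\mp\chi_x$ modulo $R$. All hypotheses persist, and $\tau$ drops by more than $1/4$. After at most $4R/9$ steps we reach the zero function.

The original $u$ is therefore congruent modulo $R$ to a sum $\Psi$ of at most $4R/9$ signed characters. Since $|u-\Psi|<R$, we have $u=\Psi\in\mathcal R_n$. Finally, $\hat u$ is integer-valued, so $|u|\le\sum|\hat u|\le\sum\hat u^2\le R/9$. ∎

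Now let $n=2m$, $q=2^m$, $W=W_f$ and $\zeta=|W|-q$. The function $(W-q)/2$ is congruent modulo $q$ to $W_{(f-1)/2}-q/2$, which lies in $\mathcal R_n$. For $R=2,4,\dots,q$, let $u_R$ be a least absolute residue of $(W-q)/2$ modulo $R$. Then Lemma 4 applies to $u_R$, and
$$|u_R|=\operatorname{dist}(\zeta/2,R\mathbb Z).$$

**Lemma 5.** *If $\|W\|_\infty\le2q$, then*
$$\sum_{R=2,4,\dots,q}\frac{\mathbb Eu_R^2}R=\mathbb E\max(\zeta,0).$$

*Proof.* For every integer $0\le\omega\le q$ we claim that
$$\sum_{R=2,4,\dots,q}\frac{\operatorname{dist}(\omega,R\mathbb Z)^2}R=\omega-\frac{\omega^2}q .$$
Both sides are invariant under $\omega\mapsto q-\omega$, so assume $\omega\le q/2$. The last term on the left is then $\omega^2/q$. By induction, starting from $q=1$, the other terms sum to $\omega-2\omega^2/q$. This proves the claim.

Take $\omega=|\zeta|/2$ and average. Parseval's identity says $\mathbb E\zeta^2=-2q\,\mathbb E\zeta$, so the right side averages to $\frac12\mathbb E(|\zeta|+\zeta)$. ∎

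*Proof of Theorem 1(a).* Write $\|W\|_\infty=q+K$. Since $f$ is not bent, $K\ge2$. We must show $K>m/10$, so we may assume $K\le q$.

Let $R$ be a power of two with $K\le R\le q$, and suppose $\mathbb Eu_R^2\le R/9$. By Lemma 4, $u_R=W_e$ for an integer-valued $e$ with $\sum e^2\le R/9$. The function $b=f-2e$ takes odd values, and
$$W_b=W-2u_R\equiv q\equiv-q\pmod{2R},\qquad|W_b|\le q+K+\tfrac29R<q+2R .$$
Hence $|W_b|\le q$, and so $\sum b^2\le2^n$. As $b$ is odd-valued, equality holds. Thus $b$ is $\pm1$-valued and bent. It differs from $f$ in at most $q/9$ places, contrary to the hypothesis.

Therefore $\mathbb Eu_R^2/R>1/9$ for more than $m-\log_2K$ values of $R$. Lemma 5 gives $9K>m-\log_2K$, and hence $K>m/10$.

A bent function has $|W_b(0)|=q$, so it differs from every balanced function in at least $q/2$ places. This gives the last assertion. ∎

*Proof of Theorem 1(c).* If $W(0)=0$, then $|u_q(0)|=q/2$, so Lemma 4 forces $\mathbb Eu_q^2>q/9$. Since $\sigma(f)=\mathbb EW^4$,
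$$\sigma(f)-q^4=\mathbb E(W^2-q^2)^2\ge q^2\,\mathbb E\zeta^2\ge4q^2\,\mathbb Eu_q^2>\tfrac49q^3 .$$

The upper bound comes from a standard example (compare [18]). Let $f(z,u)=\chi_{\pi(z)}(u)$ on $\mathbb F_2^m\times\mathbb F_2^m$, where $\pi(z)=z$ for $z\ne0$ and $\pi(0)\ne0$. This function is balanced. The value of $|W|$ is $0$ at $3q/2$ points, $2q$ at $q/2$ points, and $q$ elsewhere. So $\sigma(f)-q^4=6q^3$. ∎

## 3. Proof of Theorem 1(b)

Let $n=2m$ and $q=2^m\ge32$. By (2), the Walsh transform $W$ of a balanced function is divisible by 4. So it suffices to rule out a balanced $f$ with $\|W\|_\infty\le q+4$. Step 1 adapts the reduction to a quadratic form in [11]. Step 2 is the new ingredient.

**Step 1.** For $e=f$, the coefficient in (2) is divisible by $2^{|I|+1}$ when $|I|<n$. In particular, $W/4$ is linear modulo 2. It is not identically even, since otherwise $|W|\le q$ and $f$ would be bent. So we can choose linear coordinates $y=(a,c)\in\mathbb F_2^{n-1}\times\mathbb F_2$ with $W\equiv4c\pmod8$.

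The function $(W-4c)/8$ has degree at most two modulo 2. Put
$$w(a)=W(a,0)/8,\qquad Q=w\bmod2,\qquad S=\{a:w(a)\equiv2\pmod4\}.$$
Let $2k\le2m-2$ be the rank of the polar form of $Q$. We have $W(a,1)\equiv4\varepsilon(a)\pmod{16}$, where $\varepsilon=(-1)^{Q+\ell}$ for some affine $\ell$. By the standard theory of quadratic forms [4],
$$\sum|\hat\varepsilon|=2^k,\qquad\Pr[Q=1]\ge\tfrac12(1-2^{-k}).$$

The number $W(a,1)-4\varepsilon(a)$ is a multiple of 16 of absolute value at most $q+8$, hence at most $q$. The Fourier coefficients of $W(\cdot,1)$ are at most 2 in absolute value. Therefore
$$\mathbb E_aW(a,1)^2\le q^2+8\,\mathbb E_a\varepsilon(a)W(a,1)-16\le q^2+16(2^k-1).$$
By Parseval's identity,
$$\mathbb E_a\big(q^2-W(a,0)^2\big)\le16(2^k-1).$$

Now $|W(a,0)|$ is at most $q$ everywhere, at most $q-8$ where $Q=1$, and at most $q-16$ on $S$. It also vanishes at $a=0$, which lies in neither of these two disjoint sets. Hence
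$$(32q-256)\Pr[S]<(2^{k+4}-8q+32)(1-2^{-k}).$$
The right side must be positive, which forces $k=m-1\ge4$. Thus
$$(32q-256)\Pr[S]<32-64/q.\tag{3}$$

**Step 2.** We show that $\Pr[S]\ge10/256$. Choose coordinates in which $Q=t_1+\dots+t_k+(\text{linear})$, where $t_i=a_{2i-1}a_{2i}$. Let $T$ be the sum over the integers of the monomials of $Q$. For even $T$ we have $T/2\equiv\binom T2\pmod2$, so
$$1_S\equiv(1+T)\left(\frac{w-T}2+\binom T2\right)\pmod2 .$$
The coefficients of $w$ in degree at least four are divisible by 4, so $(w-T)/2$ has degree at most three modulo 2. Also, $\binom T2$ is the sum of the products of pairs of distinct monomials of $T$. It follows that
$$1_S\equiv\sum_{i<j<l}t_it_jt_l+(\text{terms of degree}\le5)\pmod2 .$$

Fix all variables except $a_1,\dots,a_8$, and let $S'\subseteq\mathbb F_2^8$ be the resulting slice of $S$. Multiply the last congruence by monomials of degree at most two and sum over the slice. This shows three things over $\mathbb F_2$:

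- $|S'|$ is even;
- $\sum_{x\in S'}x=0$;
- $\sum_{x\in S'}xx^{\mathsf T}$ is the standard symplectic matrix, which has rank 8.

By the first two facts, all three persist when $S'$ is translated. So assume $0\in S'$. The other elements span $\mathbb F_2^8$ and sum to zero, so there are at least nine of them. Thus every slice has at least ten points, as claimed.

Now (3) gives $\frac54(q-8)<32-64/q$. For $q=32$ both sides equal 30, and for larger $q$ the left side is at least 70. This contradiction proves $\rho_n^{\rm bal}\le\beta_n-4$. For $n=10$ this bound is 492, and it is attained by (1) because $\rho_5^{\rm bal}=12$. ∎

## 4. Proof of Theorem 2

If $\mathrm{nl}(f)$ is within a constant of $\beta_n$, then $W_f(y)$ has bounded Shannon entropy for uniform $y$. We show that this alone makes the low binary digits of $W_f$ rigid.

**Proposition 6.** *For all $s\ge1$ and $C>0$ there is $D=D(s,C)$ with the following property. If $\Phi\in\mathcal R_n$ has entropy at most $C$, then $\Phi\bmod2^s$ is constant on each coset of some subspace of codimension at most $D$.*

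We first treat the essential obstruction. The Ramsey argument in the next proof follows an idea of Alon and Beigel [2].

**Lemma 7.** *For all $s\ge2$ and $\epsilon>0$ there is $M$ with the following property. Suppose that $\Phi\in\mathcal R_M$ satisfies*
$$\Phi(y)\equiv c+2^{s-1}\Big(\sum_{i<j}y_iy_j+\ell(y)\Big)\pmod{2^s},$$
*with $c$ constant and $\ell$ linear. Then $\Pr[\Phi=a]\le\epsilon$ for every integer $a$.*

*Proof.* Let $\mathcal P$ be the set of power series $p=\sum p_ix^i$ over the 2-adic integers $\mathbb Z_2$ such that $2^i\mid p_i$ for all $i$ and $p(1)\not\equiv p(0)\pmod{2^s}$. This set is compact under coefficientwise convergence, and such convergence is uniform on $\mathbb Z_2$.

There is $r\ge s$ such that every $p\in\mathcal P$ vanishes modulo $2^r$ on a set of Haar measure at most $\epsilon/2$. Otherwise a limit of counterexamples would be an element of $\mathcal P$ whose zero set has positive measure. This contradicts Strassmann's theorem: a nonzero 2-adic power series with coefficients tending to zero has finitely many zeros in $\mathbb Z_2$.

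Next choose $M'\ge3$ so that the Hamming weight of a uniform point of $\{0,1\}^{M'}$ lies in each class modulo $2^{r+1}$ with probability at most $2^{-r}$.

By (2), $\Phi\bmod2^r$ is a multilinear polynomial of degree less than $r$. If $M$ is large, the cube can be partitioned into $M'$-dimensional subcubes on each of which this polynomial is symmetric. To see this, proceed downwards in the degree $d$. Suppose that on the current subcube the coefficients in degrees above $d$ depend only on the degree. Ramsey's theorem gives a large set of free variables on which all coefficients of degree $d$ are equal. Partition the subcube by fixing the other variables in all possible ways. In degrees at least $d$, this changes each coefficient by an amount depending only on its degree, so the induction continues.

Fix one of the final subcubes, and let $w$ be the weight of its free variables. There
$$\Phi\equiv\phi(w)=\sum_{k<r}2^kc_k\binom wk\pmod{2^r},\qquad c_k\in\mathbb Z .$$
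Since $2^k/k!\in\mathbb Z_2$, we have $\phi\in\mathbb Z_2[w]$. By the hypothesis and symmetry, there are integers $c',b$ with
$$\phi(w)\equiv c'+2^{s-1}\Big(\binom w2+bw\Big)\pmod{2^s}\qquad(0\le w\le M').$$
So for $w_0\in\{0,1\}$, the polynomial $\phi(w_0+2x)-a$ belongs to $\mathcal P$. Hence $\phi(w)\equiv a\pmod{2^r}$ for at most a proportion $\epsilon/2$ of the classes modulo $2^{r+1}$. Thus $\Pr[\Phi=a]\le\epsilon$ on each subcube. ∎

*Proof of Proposition 6.* We use induction on $s$. By (2), $\Phi$ is constant modulo 2. Let $s\ge2$ and $P=\Phi\bmod2^s$. Below, "bounded" means bounded in terms of $s$ and $C$.

For each $h$, the function $\frac12\Delta_h\Phi\in\mathcal R_n$ has entropy at most $2C$. So $\Delta_hP$ is invariant under a subspace $V_h$ of codimension at most $D_0=D(s-1,2C)$.

Say that $P$ has degree at most $d$ on a coset $y+U$ if all its $(d+1)$-fold differences along $U$ vanish there. On the whole space, $P$ has degree at most $s-1$.

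*Reduction to degree two.* Suppose that $P$ has degree at most $d$ on $y+U$, where $d\ge3$. Then
$$T(h_1,\dots,h_d)=\Delta_{h_1}\cdots\Delta_{h_d}P(y)\qquad(h_i\in U)$$
is independent of the base point in the coset, symmetric, and additive in each argument. Its values lie in $\{0,2^{s-1}\}$, which we identify with $\mathbb F_2$. It vanishes whenever one argument lies in $V_h$ and another equals $h$.

For as long as possible, choose tuples $(h_1^j,\dots,h_d^j)$, $j=1,2,\dots$, on which $T=1$. Each tuple must be taken from the intersection of $U$ with all $V_h$ for previously chosen vectors $h$. Then $T$ vanishes whenever two of its arguments come from different tuples.

Suppose $t$ tuples have been chosen, and put $h=\sum_jh_1^j$. Then
$$T(h,h_2^i,h_3^j,\dots,h_d^j)=\delta_{ij}.$$
So the $t$ functionals $T(h,\cdot\,,h_3^j,\dots,h_d^j)$ on $U$ are independent. They vanish on $U\cap V_h$, and therefore $t\le D_0$.

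When the process stops, $T$ vanishes on a subspace of $U$ of codimension at most $dD_0^2$. On each of its cosets in $y+U$, the degree of $P$ is at most $d-1$. Iterating, we partition $\mathbb F_2^n$ into affine subspaces of bounded codimension on which $P$ has degree at most two.

*The quadratic part has bounded rank.* On such a piece, $B(h,k)=\Delta_h\Delta_kP$ is a symmetric bilinear form, and $h\mapsto B(h,h)$ is linear. After halving the piece if necessary, $B(h,h)=0$ for all $h$. Then $2\Delta_hP=-\Delta_h\Delta_hP=0$. Hence $P=c+2^{s-1}Q$ on the piece, where $Q$ is an $\mathbb F_2$-valued quadratic function with polar form $B$.

Conditioning on an event of probability $p$ multiplies entropy by at most $1/p$. So the entropy of $\Phi$ on the piece is at most some bounded $C'$. Take $M$ from Lemma 7 with $\epsilon=2^{-C'-1}$.

Suppose $B$ has rank at least $2M$. Choose a symplectic system $e_1,e'_1,\dots,e_M,e'_M$ and put $h_i=e_i+\sum_{j<i}e'_j$. Then $B(h_i,h_j)=1$ for $i\ne j$. For every $y$ in the piece, Lemma 7 applies to $t\mapsto\Phi(y+\sum t_ih_i)$. Averaging over $y$, every value of $\Phi$ has probability at most $\epsilon$ on the piece. The entropy there is then at least $C'+1$, a contradiction.

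Thus $Q$ has bounded rank, and so it depends on boundedly many linear forms. Intersecting the resulting subspaces over the boundedly many pieces completes the induction. ∎

*Proof of Theorem 2.* Let $W=W_f$ and $L=\|W\|_\infty$. If $L\ge2^{n/2}+2^{s+1}$, then $\mathrm{nl}(f)\le\beta_n-2^s$ and we are done. Otherwise the nonnegative integer $L-|W|$ has mean at most $L-2^n/L\le2^{s+2}$. The entropy of $W$ is then bounded in terms of $s$.

By Proposition 6, $W\bmod2^{s+2}$ is constant on each coset of a subspace $U$ of codimension at most $D=D(s)$. Choose a coset $A$ with $\mathbb E_AW^2\ge2^n$. The mean $\mathbb E_AW$ is a signed sum of the values of $f$ on $U^\perp$, so $|\mathbb E_AW|\le2^D$. Put
$$L'=\tfrac12\big(\max_AW-\min_AW\big).$$
Then $L'\le L$, and $L'$ is a multiple of $2^{s+1}$. Moreover,
$$L'^2\ge\operatorname{Var}_A(W)\ge2^n-4^D .$$

For each integer $k\ne0$, the equation $x^2+k=2^n$ has only finitely many solutions $(x,n)$ in nonnegative integers [3]. So $L'\ge2^{n/2}$ once $n$ is large. Thus $\mathrm{nl}(f)\le2^{n-1}-L'/2$, and the right side is a multiple of $2^s$ not exceeding $\beta_n$.

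Finally, $\sqrt2$ has infinitely many zero binary digits. So the fractional part of $\beta_n/2^s$ exceeds $1/2$ for infinitely many odd $n$. Hence $\limsup(\beta_n-\rho_n)\ge2^{s-1}$ for every $s$. ∎

## 5. Proof of Theorem 3

We construct a real function $F$ with $|F|\le1$ and $|W_F|\in\{0,2^{n/2}\}$ for which $\mathbb EF^2$ is very close to 1. Then we round it. The values of $F$ come from a martingale whose increments have flat spectra with disjoint supports.

Put $\theta=1/\sqrt2$ and $n=2m+1$. Write a function on $\mathbb F_2^m\times\mathbb F_2^{m+1}$ as
$$F(z,u)=\sum_\lambda M(z,\lambda)\chi_\lambda(u).$$
This matrix viewpoint underlies the Maiorana–McFarland construction and Agievich's bent rectangles [1]. Call column $\lambda$ *flat* if
$$\Big|\sum_zM(z,\lambda)\chi_y(z)\Big|=\theta\quad\text{for all }y.$$
If every column is zero or flat, then $|W_F|\in\{0,2^{n/2}\}$. A column is flat if it is supported on an affine subspace of dimension $2k$, on which it equals $\theta2^{-k}$ times a bent function.

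### 5.1 The martingale

For finite words $v$ over $\{\pm1\}$, define $X(v)\in(-1,1)$ as follows. Start with $X(\varnothing)=\theta$. Given $X(v)$, put $d(v)=1-|X(v)|$. Let $\kappa(v)$ be the unique integer such that
$$d(v)/4<s(v):=\theta2^{-\kappa(v)}\le d(v)/2,$$
and set $X(v,\pm1)=X(v)\pm s(v)$.

If $v$ has length $j$, then $(1-\theta)2^{-j}\le d(v)\le1$. It follows that $1\le\kappa(v)\le j+3$.

Let $\mathbb E_j$ denote the average over words of length $j$. At the two children of $v$, the values of $d$ are $d(v)-s(v)$ and at most $d(v)+s(v)$. So $\mathbb E_j\sqrt d\le\alpha^j$, where $\alpha=(\sqrt3+\sqrt5)/4<1$. Hence
$$\mathbb E_j(1-X^2)\le2\alpha^j.\tag{4}$$
Put $r_j=\mathbb E_j4^{-\kappa}=2(\mathbb E_{j+1}X^2-\mathbb E_jX^2)$. Then
$$r_j\le\tfrac14,\qquad\sum_{j\ge0}r_j\le1,\qquad\sum_{j\ge J}r_j\le4\alpha^J.\tag{5}$$

### 5.2 Schemes

A *scheme* of size $m$ and depth $j$ with $G$ classes consists of:

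- a set of rows $Z\subseteq\mathbb F_2^m$, divided into $G$ classes, some possibly empty;
- an injection $\pi:Z\to\mathbb F_2^{m+1}$, where $\pi(z)$ is called the *name* of $z$;
- a vector $\gamma_v(z)\in\mathbb F_2^{m+1}$ and a sign $\varepsilon_v(z)$, for each $z\in Z$ and each word $v$ of length less than $j$.

For $z\in Z$ and $u\in\mathbb F_2^{m+1}$, generate a word $v=v_1\cdots v_j$ by
$$v_i=\varepsilon_{v_{<i}}(z)\,\chi_{\gamma_{v_{<i}}(z)}(u),$$
and put $F(z,u)=\chi_{\pi(z)}(u)X(v)$. For $z\notin Z$, put $F(z,u)=0$. We require two properties.

**(S1)** Every column of the matrix of $F$ is zero or flat, and the columns $\pi(z)$ are flat.

**(S2)** The coordinates of $\mathbb F_2^{m+1}$ are divided into *flags* and linearly ordered *data bits*. The first coordinate is a flag, called the *spare flag*. Each class has distinct non-spare flags $p_1,\dots,p_j$ such that the following holds for $z$ in the class and $v$ of length $i-1$.

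- The flag part of $\gamma_v(z)$ is the unit vector at $p_i$.
- The $l$-th data bit of $\gamma_v(z)$ depends only on the class, on $v$, on the flag part of $\pi(z)$, and on the data bits of $\pi(z)$ of index at most $l+j$.

The *loss* of the scheme is $\eta=1-|Z|/2^m$. We record its parameters as $(m,j,G,\eta)$. By (S2), the vectors $\gamma$ along any word are linearly independent. So the generated word is uniform in each row of $Z$, and
$$\mathbb EF^2=(1-\eta)\,\mathbb E_jX^2.\tag{6}$$

**Lemma 8 (refilling).** *A scheme with parameters $(m,j,G,\eta)$ yields one with parameters $(2m,j,2G,\eta^2)$.*

*Proof.* Each flat column has squared norm $1/2$, and each row in $Z$ has squared norm at most 1. So there are at least $2(2^m-|Z|)$ zero columns. Assign to each $z\notin Z$ two zero columns $\lambda^0(z)$ and $\lambda^1(z)$, using no column twice.

Index the new rows by $(z,z')\in\mathbb F_2^m\times\mathbb F_2^m$, and the new columns by $\mathbb F_2^{m+1}\times\mathbb F_2^m$. We use two kinds of rows.

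1. *Rows with $z\in Z$ and $z'$ arbitrary.* They have name $(\pi(z),z')$, vectors $(\gamma_v(z),0)$ and signs $\varepsilon_v(z)$.
2. *Rows with $z\notin Z$ and $z'\in Z$.* Split off the spare flag by writing $\pi(z')=(e,\pi')$ and $\gamma_v(z')=(0,\gamma'_v)$. These rows have name $(\lambda^e(z),\pi')$, vectors $(0,\gamma'_v)$ and signs $\varepsilon_v(z')$.

The two kinds occupy disjoint columns, and all names are distinct. Every nonzero new column is a copy of one old flat column, placed on an affine subspace of rows. This gives (S1).

For (S2), keep the flags of both blocks, and order the data bits of the first block before those of the second. Use separate classes for the two kinds of rows. For the second kind, the bit $e$ is determined by the first block of the name, so the dependence condition is preserved.

The unused rows are those with $z,z'\notin Z$, so the loss is $\eta^2$. ∎

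**Lemma 9 (advancing).** *If $Gr_j\le1$, then a scheme with parameters $(m,j,G,\eta)$ yields one with parameters $(m+9j+14,\,j+1,\,G,\,\eta')$, where $1-\eta'=(1-\eta)(1-Gr_j)$.*

*Proof.* For $v$ of length $j$, put $k(v)=j+\kappa(v)$. Then $2k(v)\le\ell:=4j+6$. Consider all triples consisting of a class, a string $\omega\in\mathbb F_2^j$, and a word $v$ of length $j$. We have
$$\sum_{\rm triples}2^{-2k(v)}=Gr_j\le1 .$$
By Kraft's theorem [9], there is a prefix-free binary code giving each triple a codeword of length $2k(v)$. Let $B\subseteq\mathbb F_2^\ell$ be the set of strings that begin with a codeword. Its density is $Gr_j$.

*The new scheme.* Append to both row and column indices a block
$$t=(w_*,b,g,h)\in\mathbb F_2\times\mathbb F_2^{j+1}\times\mathbb F_2^\ell\times\mathbb F_2^\ell .$$
Here $w_*$ is a new flag, which serves as $p_{j+1}$ for every class. The strings $b,g,h$ are data bits, placed in this order after the old ones.

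Use the rows $(z,t)$ with $z\in Z$ and $g\notin B$. This gives the stated loss. Such a row has name $(\pi(z),t)$ and the class of $z$. For words of length less than $j$, keep the old signs and the old vectors, padded with zeros.

Let $w$ and $x$ be the flag and data parts of $\pi(z)$. For $v$ of length $j$, write $k=k(v)$ and obtain $\lambda_v(z,t)$ from the name by four operations.

1. Flip $w_*$.
2. Rotate the concatenated string $y=xb$ cyclically to the left by $j+1$ places.
3. Overwrite the first $2k$ bits of $h$ with the first $2k$ bits of $g$.
4. Overwrite the first $2k$ bits of $g$ with the codeword of the triple $(\text{class},(w_{p_1},\dots,w_{p_j}),v)$.

Define
$$\gamma_v(z,t)=(\pi(z),t)+\lambda_v(z,t),\qquad\varepsilon_v(z,t)=(-1)^{h_1h_2+\dots+h_{2k-1}h_{2k}} .$$
No data bit of $\gamma_v$ depends on a data bit more than $j+1$ places after it. So (S2) holds at depth $j+1$.

*The new matrix.* The new function is the sum of the old martingale and its last increment. The first part puts a copy of each old column $\lambda$ in each column $(\lambda,t)$ with $g\notin B$.

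For the increment, expand the indicator of the word $v$, which is
$$\prod_{i=1}^j\tfrac12\big(1+v_i\,\varepsilon_{v_{<i}}(z)\,\chi_{\gamma_{v_{<i}}(z)}\big).$$
For each $v$ and each $c\in\mathbb F_2^j$, row $(z,t)$ receives the entry $\pm\theta2^{-k(v)}\varepsilon_v(z,t)$ in the column
$$\mu=\lambda_v(z,t)+\sum_{i=1}^jc_i\gamma_{v_{<i}}(z).\tag{7}$$
The sign $\pm$ depends only on $(z,v,c)$. The sum in (7) is supported on the old coordinates. So the $g$-part of $\mu$ lies in $B$, and these columns are disjoint from the copied ones.

*Decoding.* We claim that $\mu$ determines $(z,t,v,c)$, except for the first $2k(v)$ bits of $h$.

- The codeword in $\mu$ gives the class, the word $v$, and $w_{p_1},\dots,w_{p_j}$.
- The flag $p_i$ of $\mu$ equals $w_{p_i}+c_i$. So the flags of $\mu$ give $c$, $w$ and $w_*$.
- The $b$-part of $\mu$ gives $y_1,\dots,y_{j+1}$. By (S2), the $l$-th old data bit of $\mu$ equals $y_{l+j+1}$ plus a function of $y_1,\dots,y_{l+j}$ and of quantities already found. So $y=xb$ is recovered one bit at a time. This gives $b$ and $\pi(z)$, hence $z$.
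- The remaining new coordinates of $\mu$ give $g$ and the last $\ell-2k(v)$ bits of $h$.

Conversely, the first $2k(v)$ bits of $h$ affect neither $\mu$ nor whether the row is used. So column $\mu$ is supported on an affine subspace of dimension $2k(v)$, where it equals $\theta2^{-k(v)}$ times a bent function. It is therefore flat, and (S1) holds. ∎

### 5.3 Iteration and rounding

There is a scheme with parameters $(0,0,1,0)$: take one row, with name $0$ and $F=\theta$. Fix $J$ with $\alpha^J\le2^{-8}$, and advance this scheme to depth $J$. Since $1-r\ge4^{-r}$ for $0\le r\le1/2$, (5) shows that the loss is at most $3/4$. Refilling three times gives 8 classes and loss at most $(3/4)^8<1/8$.

We claim that for every $i\ge0$ there is a scheme with
$$\text{depth }2^iJ,\qquad2^{i+3}\text{ classes},\qquad\text{loss}\le\eta_i:=2^{-2^i-2},\qquad\text{size }m_i=O(4^i).$$
We have just built the scheme for $i=0$. Given the $i$-th scheme, advance it to depth $2^{i+1}J$. By (5),
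$$2^{i+3}\sum_{j\ge2^iJ}r_j\le2^{\,i+5-8\cdot2^i}\le\eta_i .$$
So every advance is permitted, and the loss stays at most $2\eta_i$. One refilling reduces it to at most $4\eta_i^2=\eta_{i+1}$. The sizes satisfy $m_{i+1}\le2m_i+O(4^i)$, which proves the claim.

By (4) and (6), the function $F$ of the $i$-th scheme has $\mathbb E(1-F^2)\le2^{-2^i}$.

Given a large odd $n$, take the largest $i$ with $2m_i+1\le n$. Multiply $F$ by a bent function in the remaining variables. We obtain $F:\mathbb F_2^n\to(-1,1)$ with
$$|W_F|\in\{0,2^{n/2}\},\qquad\delta:=\mathbb E(1-F^2)\le2^{-c_1\sqrt n},$$
where $c_1>0$ is absolute. Since $\mathbb EF^2<1$, the transform $W_F$ has a zero. After multiplying $F$ by a character, we may assume $W_F(0)=0$.

Choose independent signs $f(x)$ with means $F(x)$. Each $W_f(y)-W_F(y)$ is a sum of independent centred variables bounded by 2, with total variance $\delta2^n$. By Bernstein's inequality and a union bound over $y$, some choice of signs satisfies
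$$\|W_f-W_F\|_\infty\le A,\qquad A=O\big(\sqrt{n\delta2^n}+n\big).$$
In particular $|W_f(0)|\le A$, so changing at most $A/2$ values makes $f$ balanced. The resulting function has $\|W_f\|_\infty\le2^{n/2}+2A$. Its nonlinearity is at least $\beta_n-A$, which proves Theorem 3 for any $c<c_1/2$. ∎
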